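\documentclass[12pt,a4paper]{extarticle}
\usepackage[english]{babel}
\usepackage[top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Or}{\mathrm{O}}

\title{\bf Comparing Coefficients in Conformal Correlators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Borovik, de Korte, Meurrens and Pavlov that the building blocks of Costa, Penedones, Poland and Rychkov generate the field of rational invariants underlying spinning conformal correlators. The original proof separates general orbits and applies Rosenlicht's theorem. Ours uses only that a polynomial vanishing on a product of infinite sets is zero, and it exhibits each invariant as a quotient of two coefficients. It treats all numbers of points and all dimensions at once. We also give a direct proof of the preliminary reduction from null vectors to their scalar products, without Weyl's theorems.
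\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a conformal field theory, symmetry fixes much of the shape of a correlation function before any dynamics is specified. The embedding space formalism turns this observation into algebra. A bosonic $n$-point correlator in $d$ dimensions becomes a function of null vectors $P_1,Z_1,\ldots,P_n,Z_n$ in dimension $d+2$, which record positions and polarisations. This function is unchanged by Lorentz transformations and by the shifts $Z_i\mapsto Z_i+\alpha_iP_i$. The latter property is called \emph{transversality}.

\medskip

Costa, Penedones, Poland and Rychkov \cite{CPPR} construct such functions from three families of \emph{basic building blocks}:
\begin{equation}\label{eq:blocks}
\begin{aligned}
P_{ij}&=P_i\cdot P_j,\\
H_{ij}&=-2\big[(Z_i\cdot Z_j)(P_i\cdot P_j)-(Z_i\cdot P_j)(Z_j\cdot P_i)\big],\\
V_{i,jk}&=\frac{(Z_i\cdot P_j)(P_i\cdot P_k)-(Z_i\cdot P_k)(P_i\cdot P_j)}{P_j\cdot P_k}.
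\end{aligned}
\end{equation}
The relations among these were studied in \cite{MSS}, and a classification of correlators by representation theory is given in \cite{KSD}. Borovik, de Korte, Meurrens and Pavlov proved that $P_{ij}$, $H_{ij}$ and $\V_{ij}:=V_{i,i+1\,j}$ generate the field of rational invariants \cite[Theorem~4.10]{BKMP}. They show that the blocks separate general orbits on the variety of Gram matrices. To pass from separation to generation, they invoke Rosenlicht's theorem in the form given in \cite[Chapter~2]{PV}.

\medskip

In Theorem~\ref{thm:main} we prove the same statement by a computation inside the function field. All scalar products can be recovered from the blocks and $n$ further functions $t_i$, on which transversality acts by $t_i\mapsto t_i+\alpha_i$. If a fraction $f=A(t)/B(t)$ is invariant, then the polynomial $A-fB$ vanishes at every translate of $t$, so it is zero. Any nonzero coefficient of $B$ then gives a formula for $f$. The algebra needed to recover the scalar products is the same as that used in \cite{BKMP} to separate orbits. The saving is that Rosenlicht's theorem, and with it all reasoning about general orbits, disappears.

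\medskip

The ingredients have precedents. The closest is the work of Fredenhagen, Kr\"uger and Mkrtchyan on higher-spin vertices \cite{FKM1,FKM2}. They single out the contraction of each polarisation with the next momentum, and show that a gauge-invariant polynomial, suitably rewritten, does not depend on it. Our change of variables is the position-space analogue of theirs. In invariant theory the $t_i$ are known as \emph{slices}; see \cite[Section~1]{Kemper} and the references there. The slice theorem gives another route to the result: localise, divide with remainder for one factor of the group at a time, and then pass from rings to fields. We avoid these steps by considering $A-fB$, a device that appears in the rewriting algorithm of Hubert and Kogan \cite{HK}. There it is reduced modulo a Gr\"obner basis of the ideal of a general orbit. Our contribution is to notice that in the variables $t_i$ no reduction is needed, whatever the Gram relations may be, so that none of this general theory has to be quoted or redeveloped.

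\medskip

\noindent\textbf{Outline.} Section~\ref{sec:setup} fixes notation. Section~\ref{sec:main} contains the whole proof of the theorem as stated in \cite{BKMP}, that is, for functions of the scalar products. Section~\ref{sec:lorentz} is an independent supplement, which shows that these are all the rational Lorentz invariants of the constrained vectors. Section~\ref{sec:outlook} records the limits of the method.

\section{Mathematical and physical setup}\label{sec:setup}

We first define the field and the group action in the theorem, in the notation of \cite{BKMP}. We then recall the one algebraic fact on which the proof rests. For the physical meaning of the formalism, see \cite{CPPR}.

\subsection{Embedding space formalism}

Fix $n\ge2$, $m=d+2\ge5$, and an algebraically closed field $\K$ of characteristic zero. Equip $\K^m$ with the Lorentzian scalar product. We consider vectors $P_i,Z_i\in\K^m$ subject to
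\begin{equation}\label{eq:null}
P_i\cdot P_i=P_i\cdot Z_i=Z_i\cdot Z_i=0,\qquad i=1,\ldots,n.
\end{equation}
Particle labels are read modulo $n$. The Gram matrix of $P_1,Z_1,\ldots,P_n,Z_n$ has zero $2\times2$ blocks on its diagonal, and its other entries are
\[
p_{ij}=p_{ji}=P_i\cdot P_j,\qquad q_{ij}=P_i\cdot Z_j,\qquad r_{ij}=r_{ji}=Z_i\cdot Z_j\qquad(i\ne j).
\]
Regard these entries as the variables of a polynomial ring $S$ over $\K$. Let $I_{\mathrm{Gram}}\subset S$ be generated by the minors of size $m+1$ of the Gram matrix, and put
\[
\mathcal R=S/I_{\mathrm{Gram}},\qquad \F=\operatorname{Frac}(\mathcal R).
\]
The ideal $I_{\mathrm{Gram}}$ is prime for $m\ge5$ \cite[Theorem~2.5]{MSS}, which is what makes $\F$ well defined. Its generators are homogeneous of degree $m+1$, so every $p_{ij}$ is nonzero in $\F$.

\begin{definition}[Translation action]
The group $G=(\K^n,+)$ acts on vectors by fixing $P_i$ and sending $Z_i$ to $Z_i+\alpha_iP_i$. The corresponding $\K$-algebra automorphisms of $S$ are
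\begin{equation}\label{eq:action}
\alpha\cdot p_{ij}=p_{ij},\quad
\alpha\cdot q_{ij}=q_{ij}+\alpha_jp_{ij},\quad
\alpha\cdot r_{ij}=r_{ij}+\alpha_iq_{ij}+\alpha_jq_{ji}+\alpha_i\alpha_jp_{ij}.
\end{equation}
\end{definition}

These substitutions are elementary row and column operations on the Gram matrix, so they preserve its ideal of minors. Hence $G$ acts on $\F$ by field automorphisms. We write $\F^G$ for the fixed field.

\subsection{Mathematical background}

\begin{lemma}\label{lem:grid}
Let $U_1,\ldots,U_n$ be infinite subsets of a field $L$. A polynomial in $L[T_1,\ldots,T_n]$ that vanishes on $U_1\times\cdots\times U_n$ is zero.
\end{lemma}

\begin{proof}
Give $T_1,\ldots,T_{n-1}$ any values in $U_1,\ldots,U_{n-1}$. The resulting polynomial in $T_n$ has infinitely many roots, so it is zero. Thus the coefficient of each power of $T_n$ vanishes on $U_1\times\cdots\times U_{n-1}$, and we conclude by induction on $n$.
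\end{proof}

\section{Building blocks as generators of the invariant field}\label{sec:main}

We introduce the following $n$ elements of $\F$, whose transformation rule is read off from \eqref{eq:action}:
\begin{equation}\label{eq:t}
t_i:=\frac{q_{i+1,i}}{p_{i,i+1}},\qquad\qquad \alpha\cdot t_i=t_i+\alpha_i.
\end{equation}
In this notation the building blocks \eqref{eq:blocks} are
\begin{equation}\label{eq:PHV}
P_{ij}=p_{ij},\qquad
H_{ij}=2\,(q_{ij}q_{ji}-p_{ij}r_{ij}),\qquad
\V_{ij}=\frac{p_{i,i+1}}{p_{i+1,j}}\,(p_{ij}t_i-q_{ji}),
\end{equation}
where $j\ne i$ throughout, and also $j\neq i+1$ in $\V_{ij}$.

\begin{theorem}[{\cite[Theorem~4.10]{BKMP}}]\label{thm:main}
For all $n\ge2$ and $m\ge5$,
\[
\F^G=\K\Big(P_{ij}\ (i<j),\ \ H_{ij}\ (i<j),\ \ \V_{ij}\ (j\ne i,i+1)\Big).
\]
\end{theorem}

\begin{proof}
Let $E\subseteq\F$ be the field on the right. Under \eqref{eq:action}, both $p_{ij}t_i$ and $q_{ji}$ increase by $\alpha_ip_{ij}$, while both $q_{ij}q_{ji}$ and $p_{ij}r_{ij}$ increase by $p_{ij}(\alpha_iq_{ij}+\alpha_jq_{ji}+\alpha_i\alpha_jp_{ij})$. So the blocks \eqref{eq:PHV} are invariant, and $E\subseteq\F^G$. Solving \eqref{eq:t} and \eqref{eq:PHV} for the scalar products gives
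\begin{equation}\label{eq:solve}
q_{i+1,i}=p_{i,i+1}t_i,\qquad
q_{ji}=p_{ij}t_i-\frac{p_{i+1,j}}{p_{i,i+1}}\V_{ij}\ \ (j\ne i,i+1),\qquad
r_{ij}=\frac{2q_{ij}q_{ji}-H_{ij}}{2p_{ij}}.
\end{equation}
Hence $\F=E(t)$, where $t=(t_1,\ldots,t_n)$.

Now let $f\in\F^G$. Write $f=A(t)/B(t)$ with $A,B\in E[T_1,\ldots,T_n]$ and $B(t)\ne0$. Every $\alpha\in G$ fixes $f$ and the coefficients of $A$ and $B$. Applying it to $A(t)-fB(t)=0$ yields
\[
A(t+\alpha)-f\,B(t+\alpha)=0\qquad\text{for all }\alpha\in\K^n.
\]
So the polynomial $A-fB\in\F[T_1,\ldots,T_n]$ vanishes on $(t_1+\K)\times\cdots\times(t_n+\K)$. By Lemma~\ref{lem:grid},
\begin{equation}\label{eq:AfB}
A=fB\qquad\text{in }\F[T_1,\ldots,T_n].
\end{equation}
Choose a monomial whose coefficient $b$ in $B$ is nonzero, and let $a$ be its coefficient in $A$. Then $f=a/b\in E$.
\end{proof}

We did not assume that the $t_i$ are algebraically independent over $E$, or that $A$ and $B$ are coprime. This is why the Gram relations play no role. The independence is instead a consequence of \eqref{eq:AfB}, as is a polynomial version of the theorem.

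\begin{corollary}\label{cor:extra}
\leavevmode
\begin{enumerate}
\item[(1)] The $t_i$ are algebraically independent over $\F^G$, and $\F=\F^G(t_1,\ldots,t_n)$. In particular, $\operatorname{trdeg}_\K\F^G=\operatorname{trdeg}_\K\F-n$.
\item[(2)] Every invariant $f$ in the subring $\K(p_{ij})[q_{ij},r_{ij}]$ of $\F$ lies in $\K(P_{ij})[H_{ij},\V_{ij}]$. An expression for it is obtained by substituting \eqref{eq:solve} and discarding all terms that contain some $t_i$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $A(t)=0$ with $A\in E[T_1,\ldots,T_n]$, then \eqref{eq:AfB} with $f=0$ and $B=1$ gives $A=0$. This proves (1). In (2), the substitution gives $f=A(t)$, where $A$ has coefficients in $\K(P_{ij})[H_{ij},\V_{ij}]$. By \eqref{eq:AfB} with $B=1$, the constant term of $A$ is $f$.
\end{proof}

The count in (1) is obtained in \cite[Corollary~4.11]{BKMP} from the dimension of a general orbit. We illustrate (2) on the blocks that were left out of the generating set.

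\begin{example}
Let $i,i+1,k,l$ be distinct. Substituting \eqref{eq:solve} into $V_{i,kl}=(q_{ki}p_{il}-q_{li}p_{ik})/p_{kl}$, the two terms containing $t_i$ cancel. What remains is the identity of \cite[Lemma~6.2]{BKMP}:
\[
V_{i,kl}=\frac{P_{ik}P_{i+1,l}\,\V_{il}-P_{il}P_{i+1,k}\,\V_{ik}}{P_{i,i+1}P_{kl}}.
\]
\end{example}

\begin{remark}
The proof of Theorem~\ref{thm:main} holds word for word over any infinite field of characteristic different from $2$, with $I_{\mathrm{Gram}}$ replaced by any $G$-stable prime ideal of $S$ that contains no $p_{ij}$. Separation of orbits would not suffice in this generality. For instance, in characteristic $\ell>0$ the function $x^\ell$ separates the points of the line but does not generate $\K(x)$.
\end{remark}

\section{Lorentz invariants on the null cone}\label{sec:lorentz}

Theorem~\ref{thm:main} is a statement about functions of scalar products. In \cite{BKMP} this setting is reached through Weyl's theorems for unconstrained vectors. Here we show directly that $\F$ is the field of rational Lorentz invariants on the variety $Y\subset(\K^m)^{2n}$ defined by \eqref{eq:null}. The argument is a standard use of field automorphisms. We write $\Or$ for the Lorentz group over $\K$, that is, the full orthogonal group of the scalar product.

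We use \emph{Witt's extension theorem} \cite[Theorem~3.9]{Artin}: in a finite-dimensional space with a nondegenerate symmetric bilinear form, over a field of characteristic different from $2$, every linear bijection between two subspaces that preserves the form extends to an orthogonal transformation. The first claim below also appears in the proof of \cite[Theorem~2.5]{MSS}.

\begin{lemma}\label{lem:Y}
The variety $Y$ is irreducible. Among the $2n$ vectors there are $k=\min(m,2n)$ whose Gram determinant does not vanish identically on $Y$.
\end{lemma}

\begin{proof}
Fix a plane $\Pi\subset\K^m$ on which the scalar product is zero. By Witt's theorem, any pair $(P_i,Z_i)$ satisfying \eqref{eq:null} is moved into $\Pi$ by some $\Lambda\in\Or$. Since $\dim\Pi^\perp=m-2>m/2$, the space $\Pi^\perp$ contains a non-null vector. The reflection in this vector fixes $\Pi$ pointwise, so we may take $\det\Lambda=1$. Thus $Y$ is an image of the irreducible variety $(\mathrm{SO}_m\times\Pi\times\Pi)^n$.

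Put $h=\lfloor k/2\rfloor\ge2$. Choose $e_1,e_1',\ldots,e_h,e_h'\in\K^m$ with $e_i\cdot e_i'=1$ and all other products zero. Set $(P_i,Z_i)=(e_i,e'_{i+1})$ for $i\le h$, where $e'_{h+1}=e'_1$. If $k$ is odd, then $k=m$ and $n>h$, and we also set $P_{h+1}=u+e_1-\frac12e_1'$, with $u$ a unit vector orthogonal to all $e_i,e_i'$. These $k$ vectors are a basis of a nondegenerate subspace. Setting the remaining vectors to zero gives the required point of $Y$.
\end{proof}

Every symmetric matrix over $\K$ of rank at most $m$ is a Gram matrix of vectors in $\K^m$, as one sees by diagonalising it. So $Y$ maps onto the zero set of the prime ideal $I_{\mathrm{Gram}}$. This identifies $\F$, with its $G$-action, with the subfield of $\K(Y)$ generated by the scalar products.

\begin{proposition}\label{prop:lorentz}
We have $\K(Y)^{\Or}=\F$.
\end{proposition}

\begin{proof}
Scalar products are invariant, so $\F\subseteq\K(Y)^{\Or}$. Let $\Omega$ be an algebraic closure of $\K(Y)$. Any $x\in\Omega\setminus\F$ is moved by an automorphism of $\Omega$ over $\F$: send $x$ to $x+1$ if it is transcendental, or to another root of its minimal polynomial if it is algebraic, and extend to $\Omega$. It therefore suffices to show that every automorphism $\sigma$ of $\Omega$ over $\F$ fixes every $f\in\K(Y)^{\Or}$.

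The coordinate functions on $Y$ form a tuple $w=(w_1,\ldots,w_{2n})$ of vectors in $\Omega^m$. Since $\sigma$ fixes $\F$, the tuples $w$ and $\sigma w$ have the same Gram matrix. Let $J$ index the $k$ vectors of Lemma~\ref{lem:Y}. Then both $(w_j)_{j\in J}$ and $(\sigma w_j)_{j\in J}$ are linearly independent, and Witt's theorem gives an orthogonal transformation $\Lambda$ of $\Omega^m$ with $\Lambda w_j=\sigma w_j$ for $j\in J$. If some index $l$ is not in $J$, then $k=m$, and $\Lambda w_l-\sigma w_l$ is orthogonal to the basis $(\sigma w_j)_{j\in J}$, hence zero. Thus $\sigma w=\Lambda w$.

Write $f=a(w)/b(w)$ with polynomials $a,b$ over $\K$. Invariance means that $a(gy)b(y)=a(y)b(gy)$ for all $(g,y)\in\Or\times Y$. By the Nullstellensatz, this identity also holds at the $\Omega$-valued point $(\Lambda,w)$. As $b(\Lambda w)=\sigma(b(w))\ne0$, we obtain $\sigma f=a(\Lambda w)/b(\Lambda w)=f$.
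\end{proof}

Combining Proposition~\ref{prop:lorentz} with Theorem~\ref{thm:main} gives the statement in terms of vectors.

\begin{corollary}
A rational function on $Y$ is Lorentz invariant and transverse if and only if it is a rational function of the building blocks $P_{ij}$, $H_{ij}$ and $\V_{ij}$.
\end{corollary}

\section{Conclusions and outlook}\label{sec:outlook}

The building blocks generate all rational invariants because the field of scalar products is obtained from them by adjoining $n$ elements that transversality translates independently. We close with two questions that this argument does not address.

\begin{enumerate}
\item The formulas \eqref{eq:solve} divide by the $p_{ij}$. They therefore do not give generators of the invariant ring $\mathcal R^G$, where no poles are allowed.
\item Like \cite{BKMP}, we consider only invariants of the full orthogonal group. The functions $t_i$ are also available for parity-odd structures, but one must then include determinants of $m$ vectors along with the scalar products; compare \cite[Section~4.2.3]{CPPR}.
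\end{enumerate}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{Artin}
E.~Artin, \emph{Geometric Algebra}, Interscience, New York, 1957.

\bibitem{BKMP}
V.~Borovik, C.~de Korte, N.~Meurrens and D.~Pavlov, \emph{Constraining conformal correlators}, arXiv:2605.31491.

\bibitem{CPPR}
M.~S.~Costa, J.~Penedones, D.~Poland and S.~Rychkov, \emph{Spinning conformal correlators}, JHEP 11 (2011) 071, arXiv:1107.3554.

\bibitem{MSS}
Y.~El Maazouz, B.~Sturmfels and S.~Sverrisd\'ottir, \emph{Gram matrices for isotropic vectors}, arXiv:2411.08624.

\bibitem{FKM1}
S.~Fredenhagen, O.~Kr\"uger and K.~Mkrtchyan, \emph{Vertex-constraints in 3D higher spin theories}, arXiv:1905.00093.

\bibitem{FKM2}
S.~Fredenhagen, O.~Kr\"uger and K.~Mkrtchyan, \emph{Restrictions for $n$-point vertices in higher-spin theories}, arXiv:1912.13476.

\bibitem{HK}
E.~Hubert and I.~A.~Kogan, \emph{Rational, replacement, and local invariants of a group action}, arXiv:math/0506574.

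\bibitem{Kemper}
G.~Kemper, \emph{Quotients by connected solvable groups}, arXiv:1712.03838.

\bibitem{KSD}
P.~Kravchuk and D.~Simmons-Duffin, \emph{Counting conformal correlators}, JHEP 02 (2018) 096, arXiv:1612.08987.

\bibitem{PV}
V.~L.~Popov and E.~B.~Vinberg, \emph{Invariant theory}, in: Algebraic Geometry IV, Encyclopaedia of Mathematical Sciences 55, Springer, 1994.

\end{thebibliography}

\end{document}
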